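\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[]{Uniform bounds on projective dimension and regularity by restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
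Caviglia and De Stefani bounded the projective dimension and the Castelnuovo-Mumford regularity of a homogeneous ideal using only its number of generators and the regularity of a fraction of its syzygies. We give a short, self-contained proof of their theorem. The argument uses no Gr\"obner bases: it drops the variables one at a time, and counts the relations of the quotient ring over the variables that remain.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_N]$ be a standard graded polynomial ring over a field, and let $I$ be a non-zero proper ideal generated by $\mu$ forms. Ananyan and Hochster \cite{AH} settled Stillman's conjecture by showing that $\mu$ and the degrees of these forms bound $\pd(S/I)$, however large $N$ may be. Explicit bounds are now available in all degrees \cite{CLM}, but they are enormous. One can do far better when part of the resolution of $S/I$ is under control.

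Let $t_i$ be the top degree of $\Tor_i^S(S/I,k)$. McCullough \cite[Theorem 4.7]{Mc} bounded $\reg(S/I)$ in terms of $t_1,\ldots,t_{\lceil N/2\rceil}$. Caviglia and De Stefani \cite[Theorem 3.9 and Corollary 3.10]{CDS} replaced one half by an arbitrary fraction, and obtained bounds that do not involve $N$. For a positive integer $r$, set
\[
\reg_{\frac1r}(S/I)=\max\left\{t_i-i \ \bigg|\ 0\leq i\leq \left\lceil \frac{\pd(S/I)}{r}\right\rceil\right\}.
\]
The purpose of this article is to give a simpler proof of their result.

\begin{theoremx}(see Theorem \ref{thm pd} and Corollary \ref{coroll reg})\label{THM A}
Suppose that $I$ is generated by $\mu\geq 2$ forms, and that $\reg_{\frac1r}(S/I)\leq\delta$ for some integers $r\geq 1$ and $\delta\geq 0$. Then
\[
\pd(S/I)\leq r\mu^{2^\delta}\qquad\text{and}\qquad \reg(I)\leq(\delta+1)^{2^{\left(r\mu^{2^\delta}-2\right)}}.
\]
\end{theoremx}

The introduction of \cite{CDS} states this with $\lceil N/r\rceil$ in place of $\lceil \pd(S/I)/r\rceil$, and with $\reg(S/I)$ in place of $\reg(I)$. The version above implies that one.

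The original proof, which is the only one we know of, passes to an initial ideal. It counts the low degree generators of that ideal by following the iterations of Buchberger's algorithm, and then combines upper semi-continuity of Betti numbers, a truncation argument and the Taylor resolution. The estimate on the regularity rests on a separate theorem \cite[Corollary 2.13]{CDSLin}.

We instead keep the module $S/I$ fixed and shrink the ring. Suppose that a module has $b_j$ relations of degree $j$, and that one suitably chosen variable is dropped. Then the module has at most $b_1+\cdots+b_j-1$ relations of degree $j$, or none if $b_1=\cdots=b_j=0$. In particular, each step removes a relation of the lowest degree. Iterating gives the following statement.

\begin{theoremx}(see Corollary \ref{coroll rows})\label{THM B}
Suppose that $I$ is generated by $\mu$ forms, and let $\delta\geq1$. After a linear change of coordinates, there is $n\leq\mu^{2^{\delta-1}}$ such that the $k[x_1,\ldots,x_{N-n}]$-module $S/I$ has no relations of degree at most $\delta+1$.
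\end{theoremx}

Putting a variable back lengthens each row of the Betti table by at most one, so the first inequality of Theorem \ref{THM A} follows at once. The same change of rings, together with Cramer's rule, gives the second inequality, and no regularity bound has to be quoted.

The idea of rewriting a linear system over $S$ as a linear system over $k[x_1,\ldots,x_{N-1}]$ goes back to Hermann \cite{He}; see \cite[Section 3]{As} for a modern account. Lemma \ref{lemma Hermann} below is a graded form of her argument, whose bounds depend on $N$. Our contribution is the count in Theorem \ref{thm subring}. It shows that, in a fixed range of degrees, the process ends after a number of steps independent of $N$.

\section{Preliminaries}

Graded Betti numbers are unchanged by field extensions, so we assume that $k$ is infinite. We write $\m=(x_1,\ldots,x_N)$. A \emph{linear subring of codimension $n$} of $S$ is a $k$-subalgebra generated by $N-n$ linearly independent linear forms.

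By a \emph{module} we mean a graded module $M=\bigoplus_{j\geq0}M_j$ with $\dim_k M_j<\infty$ for all $j$. We do not require finite generation, so a module over $S$ is also a module over each linear subring. We let $\beta_{i,j}(M)=\dim_k\Tor_i^S(M,k)_j$, and recall that $\Tor^S(M,k)$ is the Koszul homology of $x_1,\ldots,x_N$ with coefficients in $M$.

The graded Nakayama lemma holds for such modules. It gives a minimal presentation $M=F/U$, where $F$ is free and $U\subseteq\m F$, and then $\Tor_i^S(M,k)\cong\Tor_{i-1}^S(U,k)$ for all $i\geq1$. We call the members of a minimal homogeneous generating set of $U$ the \emph{relations} of $M$. They have positive degrees, and exactly $\beta_{1,j}(M)$ of them have degree $j$.

\begin{definition}
The \emph{length of the $j$-th row} of the Betti table of $M$, denoted by $\lambda_j^S(M)$, is the largest $i\geq1$ such that $\beta_{i,i+j}(M)\neq0$. It is zero if there is no such $i$.
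\end{definition}

\begin{remark}\label{rem empty}
If $M$ has no relations of degree at most $j+1$, then $\lambda_j^S(M)=0$. Indeed, $\Tor_{i-1}^S(U,k)_{i+j}$ is a subquotient of $\bigwedge^{i-1}S_1\otimes_k U_{j+1}=0$.
\end{remark}

For $N\geq1$ we set
\[
S'=k[x_1,\ldots,x_{N-1}],\qquad \p=(x_1,\ldots,x_{N-1})S,\qquad x=x_N,
\]
so that $S/\p=k[x]$. Any given non-zero form lies outside $\p$ after a linear change of coordinates: move a point of $k^N\smallsetminus\{0\}$ at which it does not vanish to $(0,\ldots,0,1)$. We need two standard facts on the passage from $S$ to $S'$.

\begin{lemma}\label{lemma change}
Let $M=F/U$ be as above. Then:
\begin{enumerate}
\item $\lambda_j^S(M)\leq\lambda_j^{S'}(M)+1$ for all $j$;
\item $\Tor_1^{S'}(M,k)\cong\ker\left(U/\p U\to F/\p F\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The long exact sequence of Koszul homology contains
\[
\Tor_i^{S'}(M,k)_{i+j}\longrightarrow\Tor_i^S(M,k)_{i+j}\longrightarrow\Tor_{i-1}^{S'}(M,k)_{i-1+j},
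\]
which gives (1). For (2), apply $-\otimes_{S'}k$ to $0\to U\to F\to M\to0$, and use that $F$ is free over $S'$.
\end{proof}

\section{Uniform upper bounds}

We begin with the count of relations. It is stated for modules because $S/I$ need not remain cyclic over a subring.

\begin{theorem}\label{thm subring}
Let $M$ be an $S$-module with $b_j$ relations of degree $j$, and define
\[
c_0=0,\qquad c_j=c_{j-1}^2+b_j\quad\text{for } j\geq1.
\]
For every $d\geq1$ there is a linear subring of codimension at most $c_d$ over which $M$ has no relations of degree at most $d$.
\end{theorem}

\begin{proof}
We use induction on $N$. If $M$ has no relations of degree at most $d$, as is the case when $N=0$, we take $S$ itself. Otherwise write $M=F/U$, let $f$ be a relation of least degree $e\leq d$, and choose coordinates so that $f\notin\p F$. Let $b_j'$ and $c_j'$ be the numbers attached to $M$ as an $S'$-module.

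The $k[x]$-module $U/\p U$ is generated by the relations of $M$, so its component of degree $j$ has dimension at most $b_1+\cdots+b_j$. For $j\geq e$ this component contains the class of $x^{j-e}f$, whose image in the free $k[x]$-module $F/\p F$ is not zero. By Lemma \ref{lemma change}(2) we get $b'_j=0$ for $j<e$, and
\[
b_j'\leq b_1+\cdots+b_j-1\leq c_{j-1}+b_j-1\qquad\text{for } j\geq e.
\]
It follows that $c_j'<c_j$ for all $j\geq e$. Indeed, $c_e'=b_e'<b_e=c_e$, and if $c_{j-1}'<c_{j-1}$ then
\[
c_j'=(c_{j-1}')^2+b_j'\leq c_{j-1}(c_{j-1}-1)+c_{j-1}+b_j-1=c_j-1.
\]
The inductive hypothesis provides a linear subring of $S'$ with the required property and of codimension at most $c_d'$. Its codimension in $S$ is at most $c_d'+1\leq c_d$.
\end{proof}

From now on $I\subseteq S$ is a non-zero proper ideal generated by $\mu$ forms.

\begin{corollary}\label{coroll rows}
Let $\delta\geq1$ and $q=\mu^{2^{\delta-1}}$. There is a linear subring of codimension at most $q$ over which $S/I$ has no relations of degree at most $\delta+1$. Consequently, $\lambda_j^S(S/I)\leq q$ for all $j\leq\delta$.
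\end{corollary}

\begin{proof}
Let $a=\dim_kI_1$, and choose coordinates so that the last $a$ variables span $I_1$. As a module over $k[x_1,\ldots,x_{N-a}]$, the ring $S/I$ is cyclic and has at most $\mu-a$ relations, none of degree one. For this module $c_1=0$, and induction on $j$ gives $c_j\leq(b_2+\cdots+b_j)^{2^{j-2}}$ for $j\geq2$. Theorem \ref{thm subring} with $d=\delta+1$ now yields a subring whose codimension in $S$ is at most $a+(\mu-a)^{2^{\delta-1}}\leq q$. The last assertion follows from Remark \ref{rem empty} over this subring and repeated use of Lemma \ref{lemma change}(1).
\end{proof}

\begin{theorem}\label{thm pd}
If $\reg_{\frac1r}(S/I)\leq\delta$, then $\pd(S/I)\leq r\mu^{2^\delta}$. When $\delta\geq1$ we even have
\[
\pd(S/I)\leq r\mu^{2^{\delta-1}}.
\]
\end{theorem}

\begin{proof}
Let $s=\lceil\pd(S/I)/r\rceil$, so that $1\leq s\leq\pd(S/I)\leq rs$. If $\delta=0$, then $I$ is generated by linear forms and $\pd(S/I)\leq\mu$. Let $\delta\geq1$. Since $\Tor_s^S(S/I,k)\neq0$, the hypothesis gives $\beta_{s,s+j}(S/I)\neq0$ for some $j\leq\delta$. Hence $s\leq\mu^{2^{\delta-1}}$ by Corollary \ref{coroll rows}.
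\end{proof}

We turn to the regularity. At this point one could finish as in \cite{CDS}, by quoting that an ideal generated in degree at most $D$ in $N\geq3$ variables has regularity at most $D^{2^{N-2}}$ \cite[Corollary 2.13]{CDSLin}. However, setting aside the linear forms of $I$ has saved one squaring in Theorem \ref{thm pd}, and this leaves enough room for the following crude estimate.

\begin{lemma}\label{lemma Hermann}
Let $N,B\geq1$, and let $M$ be an $S$-module with at most $B$ relations, all of degree at most $B$. Then $\lambda_j^S(M)=0$ for all $j\geq B^{3^{N-1}}$.
\end{lemma}

\begin{proof}
Fix $j\geq B^{3^{N-1}}$. Since $\beta_{1,j+1}(M)=0$, it suffices to show that $\lambda_j^S(M)\leq1$. This is clear if $N=1$ or if $M$ is free. In the remaining case, by Lemma \ref{lemma change}(1) and induction on $N$, it suffices to find coordinates in which the $S'$-module $M$ has at most $B^3$ relations, all of degree at most $B^3$.

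Write $M=F/U$, and order the relations $f_1,\ldots,f_m$ so that $f_1,\ldots,f_\rho$ is a maximal $S$-linearly independent subset. Let $L=Sf_1+\cdots+Sf_\rho$. The matrix of $f_1,\ldots,f_\rho$ in a homogeneous basis of $F$ has a non-zero $\rho\times\rho$ minor $\Delta$, which is a form of degree $w\leq\rho B$. Cramer's rule gives $\Delta U\subseteq L$.

Choose coordinates so that $\Delta\notin\p$. Then $f_1,\ldots,f_\rho$ are $k[x]$-linearly independent in $F/\p F$, and so $L\cap\p F=\p L\subseteq\p U$. Thus the kernel of $U/\p U\to F/\p F$ meets the image of $L$ trivially, and by Lemma \ref{lemma change}(2) we obtain a graded embedding
\[
\Tor_1^{S'}(M,k)\hookrightarrow U/(L+\p U).
\]
The target is killed by $\p$ and by $\Delta$, hence by $x^w$. It is therefore spanned over $k$ by the classes of $x^af_i$ with $0\leq a<w$ and $\rho<i\leq m$. There are at most $mw\leq B^3$ of these, and each has degree less than $(\rho+1)B\leq mB\leq B^3$.
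\end{proof}

\begin{corollary}\label{coroll reg}
If $\mu\geq2$ and $\reg_{\frac1r}(S/I)\leq\delta$, then
\[
\reg(I)\leq(\delta+1)^{2^{\left(r\mu^{2^\delta}-2\right)}}.
\]
\end{corollary}

\begin{proof}
The hypothesis gives $t_1\leq\delta+1$. If $\delta=0$, then $I$ is generated by linear forms and $\reg(I)=1$. Let $\delta\geq1$, and put $q=\mu^{2^{\delta-1}}$ and $B=\max\{\mu,\delta+1\}$.

Reducing modulo a maximal $S/I$-regular sequence of linear forms preserves the graded Betti numbers. By the Auslander-Buchsbaum formula we may thus assume that $N=\pd(S/I)$, and then $1\leq N\leq rq$ by Theorem \ref{thm pd}. Lemma \ref{lemma Hermann} gives
\[
\reg(I)\leq B^{3^{N-1}}\leq B^{2^{2rq-2}}.
\]
Since $2\leq\mu\leq q$, we have $B\leq(\delta+1)^{q-1}\leq(\delta+1)^{2^{q-2}}$. It remains to observe that
\[
(q-2)+(2rq-2)\leq r(3q-2)-2\leq rq^2-2=r\mu^{2^\delta}-2.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{THM A}. We end by noting that the other two theorems announced in the introduction of \cite{CDS} also follow from Corollary \ref{coroll rows}.

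\begin{remark}
Assume that $\depth(S/I)=0$, so that $\pd(S/I)=N$.
\begin{enumerate}
\item If $S/I$ has a non-zero socle element of degree $\alpha$, then $N\leq\mu^{2^\alpha}$. Indeed, $\beta_{N,N+\alpha}(S/I)\neq0$, and we apply Corollary \ref{coroll rows} with $\delta=\alpha+1$.

\item Suppose that $t_1\leq\gamma$, and that $\Tor_2^S(S/(I+(\ell)),k)$ vanishes in degrees above $\gamma$ for a general linear form $\ell$. Then $N\leq\mu^{2^{\gamma-1}}$. Indeed, as observed in \cite{CDS}, the long exact sequence of $\Tor$ for
\[
0\longrightarrow \bigl(S/(I:\ell)\bigr)[-1]\longrightarrow S/I\longrightarrow S/(I+(\ell))\longrightarrow0
\]
shows that $I:\ell$ is generated in degrees less than $\gamma$. As $I:\ell\neq I$, multiplication by $\ell$ fails to be injective on $(S/I)_j$ for some $j<\gamma$. If $N>\mu^{2^{\gamma-1}}$, then the subring given by Corollary \ref{coroll rows} with $\delta=\gamma$ contains a non-zero linear form. That form acts injectively on $(S/I)_j$ for all $j<\gamma$, and hence so does a general one, a contradiction.
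\end{enumerate}
\end{remark}

\end{document}
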